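\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\Goo{G_{\infty}}
\def\Koo{K_{\infty}}
\def\G{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\GL{\mathrm{GL}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\OL{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\Mbar{\overline{M}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bounds for Multiplicities of Cohomological Representations
without Iwasawa Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\G$ be a connected semisimple linear algebraic group over a number
field $F$, and put $\Goo=\G(\R\otimes_{\Q}F)$. Calegari and
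Emerton~\cite{CE} proved a power-saving bound for the multiplicities of
cohomological representations of $\Goo$ in spaces of cusp forms of prime
power level. This note gives a short proof of their bound, in which the
saving comes from counting the elements of certain finite abelian groups.

Choose a maximal compact subgroup $\Koo\subset\Goo$, an embedding
$\G\hookrightarrow\GL_N$, an arithmetic lattice $\Gamma\subset\Goo$, and a
prime $\p$ of $\OL_F$ of residue characteristic $p$. Let $\Gamma(\p^k)$
consist of the elements of $\Gamma\cap\GL_N(\OL_F)$ congruent to $1$ modulo
$\p^k$, and let $V(\p^k)$ be its covolume. For an irreducible unitary
representation $\pi$ of $\Goo$, write $m(\pi,\Gamma(\p^k))$ for its
multiplicity in $L^2_{\mathrm{cusp}}(\Gamma(\p^k)\backslash\Goo)$. Set
$$X=\Goo/\Koo,\qquad d=[F_{\p}:\Q_p]\cdot\dim\G\ \le\ \dim\Goo .$$
We consider the degrees $n\ge0$ for which
\begin{equation}
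\label{eqn:hyp}
\text{$\Goo$ has no discrete series, \ or \ $n\ne\tfrac12\dim X$.}
\end{equation}
In the following statements $k\to\infty$, and all other data are fixed.

\begin{theorem}
\label{thm:mult}
Suppose that $H^n(\mathfrak g,\mathfrak k;\pi\otimes W)\ne0$ for some
finite-dimensional complex representation $W$ of $\Goo$ and some $n$
satisfying~\eqref{eqn:hyp}. Then
$$m(\pi,\Gamma(\p^k))\ll V(\p^k)^{1-1/d}.$$
\end{theorem}

\begin{theorem}
\label{thm:betti}
For every finite-dimensional complex representation $W$ of $\Goo$ and every
$n$ satisfying~\eqref{eqn:hyp},
$$\dim H^n(\Gamma(\p^k),W)\ll V(\p^k)^{1-1/d}.$$
\end{theorem}

These are Theorems~1.1 and~1.2 of~\cite{CE}, with the exponent
$1-1/\dim\Goo$ sharpened as in Remark~3.5 of that paper.\footnote{For large
$k$, the group $H^n(\Gamma(\p^k),W)$ is the cohomology of
$\Gamma(\p^k)\backslash X$ with local coefficients. Theorem~1.2
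of~\cite{CE} prints $\Gamma(\p^k)\backslash\Goo$, but its proof concerns
$\Gamma(\p^k)\backslash X$. Numbering refers to the arXiv version.}
We first recall the earlier proofs, and then describe ours.

The qualitative estimate $o(V(\p^k))$ goes back to
DeGeorge--Wallach~\cite{DW}, Rohlfs--Speh~\cite{RS} and Savin~\cite{Savin}.
For non-tempered $\pi$, the decay of matrix coefficients saves a power
(see~\cite{SX}), but that method saves none when $\pi$ is tempered. Calegari
and Emerton pass from the qualitative estimate to a power saving by means of
completed cohomology, a spectral sequence, and a theorem of
Harris~\cite{Harris} on coinvariants of Iwasawa modules.

The simplest earlier proof known to us is that of Bergeron, Linnell, L\"uck
and Sauer~\cite{BLLS}, written for trivial coefficients. They use cellular
chains in place of completed cohomology, but still need Harris's theorem,
which they reprove following Harris and Farkas--Linnell~\cite{FL}. That
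proof uses the structure theory of $p$-adic analytic groups, Lazard's
theorem~\cite{L} that the Iwasawa algebra is a Noetherian domain, row
reduction over its skew field of fractions, and the finiteness of its global
dimension.

We start from the same qualitative estimate, but use none of this machinery,
and never form a completed group ring. The Betti numbers in the tower are,
up to normalization, the ranks of the coinvariants of one finitely presented
module $M$ over an integral group ring. For each $s$, the module $M/p^sM$
has a Hilbert polynomial, whose normalized top coefficient $\mu_s$ is an
integer and is non-decreasing in $s$. The qualitative estimate and the
trivial bound for the determinant of an integer matrix show that $\mu_s$ is
bounded. Hence $\mu_{s+1}=\mu_s$ for some $s$. The difference of these two
Hilbert polynomials then has lower degree, and it bounds the Betti numbers.

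\medskip

{\em Attributions.} We have not found this argument in the literature, but
its ingredients are old. Lemma~\ref{lem:graded} is a variant of the easy
half of Lazard's computation of the graded group ring. Working in a full
congruence subgroup of $\GL_r(\Z_p)$, and the
inclusions~\eqref{eqn:sandwich}, come from~\cite{FL}. The reduction from
cohomology to matrices over a group ring follows \cite{Luck}
and~\cite{BLLS}. Lemma~\ref{lem:torsion} is the standard torsion bound, often
credited to Gabber (see~\cite{Soule}); it is used in~\cite{BJ} to compare
ranks in different characteristics. Inequality~\eqref{eqn:colength} imitates
the classical fact that the multiplicity of a parameter ideal is at most its
colength.

\section{Hilbert Polynomials}
\label{sec:hilbert}

Fix $r\ge1$ and put $D=r^2$. For $k\ge0$ let
$$G_k=1+p^{k+2}M_r(\Z_p),\qquad G=G_0 .$$
Then $[G:G_k]=p^{Dk}$, and
\begin{equation}
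\label{eqn:group}
G_k/G_{2k+2}\cong(\Z/p^{k+2})^D,\qquad
G_{k+j}=\{g^{p^j}:g\in G_k\}.
\end{equation}
The isomorphism is $1+p^{k+2}x\mapsto x$. The equality holds because $\exp$
is a bijection from $p^{k+2}M_r(\Z_p)$ to $G_k$, including when $p=2$.

Let $R=\Z[G]$ be the group ring of the abstract group $G$. Let $I_k$ be the
kernel of $R\to\Z[G/G_k]$, and let $\m=I_0+pR$. For a left $R$-module $M$,
write $M_k=M/I_kM$ for its $G_k$-coinvariants. For a finite abelian group
$A$, write $\ell(A)=\log_p|A|$. The power saving comes from the following
result.

\begin{theorem}
\label{thm:gap}
Let $M$ be a finitely presented left $R$-module, and let
$b_k=\dim_{\Q}(M_k\otimes\Q)$. If $b_k=o(p^{Dk})$, then
$b_k\ll p^{(D-1)k}$.
\end{theorem}

We need two lemmas.

\begin{lemma}
\label{lem:torsion}
There is a constant $C$, depending only on $M$, such that
$$\ell(M_k/p^sM_k)\le s\,b_k+Cp^{Dk}\qquad\text{for all }k,s\ge0 .$$
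\end{lemma}

\begin{proof}
Write $M$ as the quotient of $R^a$ by finitely many relations $v_i$. Let
$c\ge1$ bound the sum of the absolute values of the integer coefficients of
each $v_i$. Then $M_k$ is the quotient of $\Z[G/G_k]^a=\Z^{ap^{Dk}}$ by the
row span of an integer matrix, whose rows are the images of the translates
$gv_i$. In each row the absolute values sum to at most $c$, so every
$t\times t$ minor has absolute value at most $c^t$. If $t$ is the rank of
the matrix, the greatest common divisor of these minors is the order of the
torsion subgroup of $M_k$. As $t\le ap^{Dk}$, we may take $C=a\log_pc$.
\end{proof}

\begin{lemma}
\label{lem:graded}
Let $q=p^s$ with $s\ge1$, let $k\ge2s-2$, and let $\fa$ be the kernel of the
augmentation $\Z[G_k]\to\Z/q$. Choose $g_1,\dots,g_D\in G_k$ generating
$G_k/G_{2k+2}$. Then the ring $\bigoplus_{i\ge0}\fa^i/\fa^{i+1}$ is
commutative, and is generated by the classes in $\fa/\fa^2$ of
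$q,\ g_1-1,\ \dots,\ g_D-1$.
\end{lemma}

\begin{proof}
Since $q$ divides $\binom{q^2}{2}$, every $g\in G_k$ satisfies
$$g^{q^2}-1=q^2(g-1)+\tbinom{q^2}{2}(g-1)^2+\cdots\ \in\ \fa^3 .$$
As $q^2$ divides $p^{k+2}$, every element of $G_{2k+2}$ has the form
$g^{q^2}$, by~\eqref{eqn:group}. So $\Z[G_k]/\fa^3$ is a quotient of the
commutative ring $\Z[G_k/G_{2k+2}]$. It follows that the listed classes span
$\fa/\fa^2$ and commute with each other. This suffices, because the graded
ring is generated in degree one.
\end{proof}

The case $s=1$, $k=0$ of the lemma applies to $\fa=\m$. We deduce that, for
all $k\ge0$,
\begin{equation}
\label{eqn:sandwich}
\m^{Dp^k}\ \subseteq\ I_k+pR\ \subseteq\ \m^{p^k}+pR .
\end{equation}
Indeed, $I_k$ is generated by the elements $g^{p^k}-1$ with $g\in G$, and
$g^{p^k}-1\equiv(g-1)^{p^k}$ modulo $p$. This gives the second inclusion. It
also shows that the $\m$-adic graded ring of $\F_p[G/G_k]$ is generated by
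$D$ commuting elements of degree one whose $p^k$-th powers vanish. That ring
is therefore zero in degrees $\ge Dp^k$. Since $G/G_k$ is a finite
$p$-group, the image of $\m$ in $\F_p[G/G_k]$ is nilpotent, and the first
inclusion follows.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $s,t\ge0$ put
$$h_s(t)=\ell\bigl(M/(\m^tM+p^sM)\bigr).$$

\emph{Step 1: the integers $\mu_s$.} By Lemma~\ref{lem:graded}, the
$\m$-adic graded module of $M/p^sM$ is finitely generated over
$\F_p[x_0,\dots,x_D]$, where $x_0$ acts as the class of $p$. It is killed by
$x_0^s$, so it is finitely generated over $\F_p[x_1,\dots,x_D]$. By the
Hilbert--Serre theorem (\cite{AM}, Thm.~11.1), its Poincar\'e series is
$f_s(T)/(1-T)^D$ for some $f_s\in\Z[T]$. Summing the first $t$ coefficients
gives
\begin{equation}
\label{eqn:hilbert}
h_s(t)=\mu_s\frac{t^D}{D!}+O_s(t^{D-1}),\qquad\text{where }\mu_s=f_s(1)\in\Z .
\end{equation}
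Since $h_s\le h_{s+1}$, we have $0=\mu_0\le\mu_1\le\mu_2\le\cdots$.

\emph{Step 2: the $\mu_s$ are bounded.} Take $s$, $k$ and $\fa$ as in
Lemma~\ref{lem:graded}, and put $\Mbar=M/p^sM$. The $\fa$-adic graded module
of $\Mbar$ is generated by its degree zero part
$\Mbar/\fa\Mbar=M_k/p^sM_k$, and the class of $q=p^s$ acts on it as zero.
There are $\binom{t+D-1}{D}$ monomials of degree less than $t$ in the other
$D$ generators, so
$$\ell(\Mbar/\fa^t\Mbar)\le\binom{t+D-1}{D}\,\ell(M_k/p^sM_k).$$
By~\eqref{eqn:sandwich} we have $\fa\subseteq\m^{p^k}+pR$, and hence
$\fa^{t+s}\subseteq\m^{tp^k}+p^sR$. Therefore
$$h_s(tp^k)\le\ell(\Mbar/\fa^{t+s}\Mbar)
\le\binom{t+s+D-1}{D}\,\ell(M_k/p^sM_k).$$
Dividing by $t^D/D!$ and letting $t\to\infty$, we obtain
\begin{equation}
\label{eqn:colength}
\mu_s\,p^{Dk}\le\ell(M_k/p^sM_k).
\end{equation}
Lemma~\ref{lem:torsion} now gives $\mu_s\le s\,b_kp^{-Dk}+C$. Letting
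$k\to\infty$ with $s$ fixed, we find that $\mu_s\le C$.

\emph{Step 3: conclusion.} By Steps 1 and 2, we may fix $s$ with
$\mu_{s+1}=\mu_s$. Given $k$, put
$$t=(s+1)Dp^k,\qquad A=M/(\m^tM+p^{s+1}M).$$
By~\eqref{eqn:sandwich},
$\m^t\subseteq(I_k+pR)^{s+1}\subseteq I_k+p^{s+1}R$. So the abelian group
$A$ surjects onto $M_k/p^{s+1}M_k$, and hence onto $(\Z/p^{s+1})^{b_k}$.
Then $p^sA$ surjects onto $(\Z/p)^{b_k}$, and
$$b_k\le\ell(p^sA)=\ell(A)-\ell(A/p^sA)=h_{s+1}(t)-h_s(t).$$
By~\eqref{eqn:hilbert} and the choice of $s$, the right side is
$O(t^{D-1})=O(p^{(D-1)k})$.
\end{proof}

\section{Cohomology in Congruence Towers}

We first restate Theorem~\ref{thm:gap} in terms of cohomology. The saving it
provides is the factor $p^{-k}$, whatever the value of $D$. For this reason
the discrete group need not be dense in $G$.

\begin{theorem}
\label{thm:tower}
Let $\Gamma$ be any subgroup of $G$ such that $\Z$ has a resolution
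$P_\bullet$ by finitely generated free $\Z[\Gamma]$-modules, and put
$\Gamma_k=\Gamma\cap G_k$. Let $W$ be a finite-dimensional complex
representation of $\Gamma$ defined over a number field. If
$\dim H^n(\Gamma_k,W)=o([\Gamma:\Gamma_k])$, then
$$\dim H^n(\Gamma_k,W)\ll p^{-k}\,[\Gamma:\Gamma_k].$$
\end{theorem}

\begin{proof}
Write $W=U\otimes_E\C$ with $E$ a number field, and regard $U$ as a
representation over $\Q$. Since
$\dim_{\Q}H^n(\Gamma_k,U)=[E:\Q]\dim_{\C}H^n(\Gamma_k,W)$, we may work with
$U$.

With the diagonal action, $P_\bullet\otimes U^\vee$ is a complex of finitely
generated free $\Q[\Gamma]$-modules. The $\Q$-dual of its complex of
$\Gamma_k$-coinvariants is $\mathrm{Hom}_{\Gamma_k}(P_\bullet,U)$. After
choosing bases, we see that $H^n(\Gamma_k,U)$ is dual to the homology of
$$\Q[\Gamma/\Gamma_k]^{a'}\xrightarrow{\ A\ }\Q[\Gamma/\Gamma_k]^{a}
\xrightarrow{\ B\ }\Q[\Gamma/\Gamma_k]^{a''}.$$
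Here $A$ and $B$ are matrices over $\Q[\Gamma]$, independent of $k$, acting
on row vectors from the right. Scaling them changes neither kernels nor
images, so we may assume that their entries lie in $\Z[\Gamma]$.

Let $B^*$ be obtained from $B$ by transposing and replacing each group
element by its inverse. It acts as the adjoint of $B$ for the standard
positive definite forms, so $\Q[\Gamma/\Gamma_k]^a=\ker B\oplus\im B^*$. The
homology is therefore isomorphic to
$$Q_k=\Q[\Gamma/\Gamma_k]^a/(\im A+\im B^*).$$
Let $M$ be the quotient of $R^a$ by the left submodule generated by the rows
of $A$ and $B^*$. Then
$M_k\otimes\Q=\Q[G/G_k]\otimes_{\Q[\Gamma/\Gamma_k]}Q_k$. Since
$\Gamma/\Gamma_k$ is a subgroup of $G/G_k$, this gives
$$\frac{b_k}{p^{Dk}}=\frac{\dim_{\Q}H^n(\Gamma_k,U)}{[\Gamma:\Gamma_k]} .$$
Now apply Theorem~\ref{thm:gap}.
\end{proof}

From here on, $\Gamma$ is the arithmetic lattice of the introduction and $W$
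is a finite-dimensional representation of $\Goo$. Passing from a lattice to
a subgroup of finite index decreases neither the cuspidal multiplicities nor
the dimension of $H^n(-,W)$, because pull-back and restriction are
injective. Shrinking $\Gamma$ in this way changes $V(\p^k)$ by a bounded
factor. We may therefore assume that $\Gamma$ is torsion free, lies in the
identity component $\Goo^\circ$, and equals $\Gamma(\p^{2e})$, where $e$ is
the ramification index of $\p$. By~\cite{BS}, $\Gamma$ then has a finite
classifying space, and so a resolution $P_\bullet$ as above.

Put $r=[F_{\p}:\Q_p]\,N$. A $\Z_p$-basis of the integers of $F_{\p}$ gives
an embedding $\GL_N(F_{\p})\hookrightarrow\GL_r(\Q_p)$, under which
$$\Gamma\subseteq G,\qquad\Gamma_k:=\Gamma\cap G_k=\Gamma(\p^{e(k+2)}).$$
The $\Gamma_k$ are normal of finite index in $\Gamma$, and their
intersection is trivial.

\begin{lemma}
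\label{lem:standard}
The restriction of $W$ to $\Gamma$ is defined over a number field, and
$[\Gamma:\Gamma_k]\ll p^{dk}$.
\end{lemma}

\begin{proof}
Let $\bH$ be the simply connected cover of $\mathrm{Res}_{F/\Q}\G$. The
action of the Lie algebra on $W$ integrates to an algebraic representation
of $\bH_{\C}$. This is defined over $\overline{\Q}$, by highest weight
theory, and agrees on $\bH(\R)^\circ$ with the pull-back of $W$. Each
element of $\Gamma$ is a rational point with a preimage in $\bH(\R)^\circ$,
and the preimage lies in $\bH(\overline{\Q})$ because the cover is finite.
As $\Gamma$ is finitely generated, the first claim follows.

Let $L$ be the intersection of the Lie algebra of $\G(F_{\p})$ with
$M_r(\Z_p)$, a free $\Z_p$-module of rank $d$. For large $k$ and
$\gamma\in\Gamma_k$, we have $\log\gamma\in p^{k+2}L$ and
$\log\gamma\equiv\gamma-1$ modulo $p^{k+3}$. So the injection
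$\Gamma_k/\Gamma_{k+1}\to M_r(\F_p)$ given by
$\gamma\mapsto p^{-k-2}(\gamma-1)$ lands in the image of $L$. Hence
$[\Gamma_k:\Gamma_{k+1}]\le p^d$ for large $k$.
\end{proof}

We quote two known facts, both of which are also inputs to~\cite{CE}. The
first is that cuspidal cohomology injects into cohomology (\cite{BorelII},
\S5). For $\Gamma'$ of finite index in $\Gamma$, the space
$\Gamma'\backslash\Goo/\Koo^\circ$ consists of $[\Goo:\Goo^\circ]$ copies of
$\Gamma'\backslash X$, so this gives
\begin{equation}
\label{eqn:cusp}
\sum_\pi m(\pi,\Gamma')\dim H^n(\mathfrak g,\mathfrak k;\pi\otimes W)
\le[\Goo:\Goo^\circ]\,\dim H^n(\Gamma',W).
\end{equation}

The second is the qualitative estimate: if $n$ satisfies~\eqref{eqn:hyp},
then
\begin{equation}
\label{eqn:little o}
\dim H^n(\Gamma_k,W)=o([\Gamma:\Gamma_k]).
\end{equation}
Indeed, only finitely many $\pi$ have
$H^n(\mathfrak g,\mathfrak k;\pi\otimes W)\ne0$, and under~\eqref{eqn:hyp}
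none of them lies in the discrete series~\cite{BW}. Any $\pi$ outside the
discrete series has $m(\pi,\Gamma_k)=o([\Gamma:\Gamma_k])$
\cite{DW,Savin}. Finally, the cuspidal cohomology has codimension
$o([\Gamma:\Gamma_k])$ in $H^n(\Gamma_k,W)$~\cite{RS}.

One can equally obtain~\eqref{eqn:little o} from $L^2$-Betti numbers, a
route which visibly places no congruence condition on $\Gamma$ and no
condition on $W$. The ratio $\dim H^n(\Gamma_k,W)/[\Gamma:\Gamma_k]$ tends
to $\dim W\cdot b^{(2)}_n(\Gamma)$ (\cite{Luck} for trivial $W$; \cite{BJ},
Thms.~1.1 and~2.1, in general). Under~\eqref{eqn:hyp} one has
$b^{(2)}_n(\Gamma)=0$ (\cite{BorelL2}; for non-cocompact lattices see
\cite{LuckSurvey}, Example~6.13).

\begin{proof}[Proof of Theorems~\ref{thm:mult} and~\ref{thm:betti}]
By Lemma~\ref{lem:standard} and~\eqref{eqn:little o}, the hypotheses of
Theorem~\ref{thm:tower} hold. The same lemma gives
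$p^{-k}\ll[\Gamma:\Gamma_k]^{-1/d}$, so
$$\dim H^n(\Gamma_k,W)\ll p^{-k}[\Gamma:\Gamma_k]
\ll[\Gamma:\Gamma_k]^{1-1/d}.$$
Each $\Gamma(\p^j)$ lies between two consecutive groups $\Gamma_k$, and so
contains one of them with index at most $p^D$. Since covolume is
proportional to index, Theorem~\ref{thm:betti} follows. Combining it
with~\eqref{eqn:cusp} gives Theorem~\ref{thm:mult}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:gap} can be replaced by a condition at a
single level. Suppose that $b_kp^{-Dk}+C/s<1$ for one pair $s\ge1$,
$k\ge2s-2$, where $C$ is the explicit constant of Lemma~\ref{lem:torsion}.
Step~2 then gives $\mu_s<s$. So two consecutive terms of
$\mu_0,\dots,\mu_s$ agree, which is all that Step~3 requires.
\end{remark}

\begin{remark}
Lemma~\ref{lem:torsion} uses the archimedean size of a presentation over
$\Z[G]$. A general Iwasawa module has no such presentation, and we have not
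reproved Harris's theorem. Nor do we treat the degree excluded
by~\eqref{eqn:hyp}, in which \cite{CE} and~\cite{BLLS} also obtain an
asymptotic formula.
\end{remark}

\end{document}
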